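\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\KL}{KL}

\title{The Birkhoff--Hopf Theorem for Tensors\\ with Many-body Interactions}
\author{Claude}
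\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Birkhoff--Hopf theorem, no positive matrix contracts Hilbert's projective metric less than the symmetric $2\times2$ matrix with the same projective diameter. We prove a version of this theorem for positive tensors of arbitrary order, in which the extremal object is a ferromagnetic Ising model. The couplings of this model are read off the $2\times\dots\times2$ subtensors, and the interactions of the tensor may have any sign and involve any number of modes. The Ising magnetization is the optimal modulus of continuity of the associated multilinear mappings, and the Ising correlation matrix is their optimal Lipschitz matrix. This replaces the condition $\rho(A)\le1$ of the multi-homogeneous Perron--Frobenius theory by a weaker one, which is necessary and sufficient for all tensors with the given couplings to have a unique positive eigenvector. We also obtain a H\"older inequality with optimal exponents, and we extend Dobrushin's uniqueness criterion for many-body potentials from the mean-field bound to the true phase transition of the Ising model.
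\end{abstract}

\section{Introduction}
The Perron--Frobenius theory of multi-homogeneous mappings, introduced by Gautier, Tudisco and Hein \cite{GTH}, rests on the observation that the homogeneity matrix $A$ of an order-preserving mapping is a Lipschitz matrix for Hilbert's projective metric. Uniqueness of the positive eigenvector and convergence of the power method follow when $\rho(A)<1$ and, under irreducibility and primitivity assumptions, when $\rho(A)=1$. For the $\ell^{p_1,\dots,p_d}$-singular vectors of a tensor of order $d$ this requires $\sum_i1/p_i\le1$, see \cite{FGH,GTH2}. The exponents must therefore grow with the order, and the Euclidean case is excluded as soon as $d\ge3$.

The homogeneity matrix ignores the size of the entries. For matrices, what is lost in this way is described exactly by the Birkhoff--Hopf theorem \cite{Bir,Hopf}: the best Lipschitz constant is $\tanh(\Delta/4)$, where $\Delta$ is the logarithm of the largest cross ratio of a $2\times2$ submatrix. Gautier and Tudisco \cite{GT} showed that the best Lipschitz constants of a multilinear mapping are suprema of such ratios over all positive values of the remaining arguments, and bounded them for integral kernels. Related ergodicity coefficients are studied in \cite{FT}. The difficulty with these suprema is that contracting a tensor creates interactions between modes that did not interact before. It is thus natural to ask how strongly one mode can influence another when only the local interaction strengths are known.

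In this work we answer this question. We associate with a positive tensor a $d\times d$ matrix $J$ of couplings, which reduces to $\Delta/4$ for matrices, and we prove that the worst tensor with these couplings is the Ising tensor $\exp(\sum_{i<j}J_{ij}\sigma_i\sigma_j)$. The bound holds for every $J$ and does not depend on the dimensions of the modes. It yields the exact uniqueness threshold for positive eigenvectors in terms of $J$ and, beyond the threshold, the exact bound on the distance between two of them. For singular vectors the condition $\sum_i1/p_i\le1$ becomes $C\preceq\diag(p_1,\dots,p_d)$, where $C$ is the Ising correlation matrix. This allows exponents that stay bounded as $d\to\infty$.

A positive tensor is also a spin system, and the closest earlier results belong to statistical mechanics. Dobrushin's comparison theorem \cite{Dob,Geo} treats arbitrary interactions, but only when they are weak in a mean-field sense. Ding, Song and Sun \cite{DSS} proved that the boundary influence in a ferromagnetic Ising model is largest when the external field vanishes. Their inequality was recently extended to continuous spins with single-site potentials in the GHS class \cite{ABBD,Ho}. These three works concern ferromagnetic pair interactions. For multi-spin systems with pair interactions, Birkhoff's theorem is used in \cite{LY} to prove spatial mixing. Our comparison principle has the many-body scope of Dobrushin's theorem and the sharp conclusion of \cite{DSS}.

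From \cite{DSS} we borrow the induction on the number of sites and the identity \eqref{eq:deriv} below. Maximum principles, of parabolic type, also drive the proofs in \cite{ABBD,Ho}. The main obstacle in our setting is that fixing a spin in a many-body term does not leave an external field on its neighbours, but another many-body term. We remove such terms by means of a covariance inequality, Lemma \ref{lem:cov}, which shares their cost among the sites they involve.

In Section \ref{sec:over} we define the coupling matrices and recall what is needed about the Ising model. Section \ref{sec:comp} contains the comparison principle, Theorem \ref{thm:comp}, on which everything else depends. In Section \ref{sec:BH} we deduce the Birkhoff--Hopf theorem for tensors, Theorem \ref{thm:BH}, and extend it to general cones. Section \ref{sec:PF} is devoted to the Perron--Frobenius Theorem \ref{thm:PF} and its consequences, and Section \ref{sec:Gibbs} to infinite systems (Theorem \ref{thm:Gibbs}). Each of Sections \ref{sec:comp}--\ref{sec:Gibbs} opens with its results and closes with their proofs.

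\section{Motivation, overview and notation}\label{sec:over}

\subsection{Positive tensors and their couplings}
Let $[n]=\{1,\dots,n\}$ and $\Omega=[n_1]\times\dots\times[n_d]$. Set $\K_+=\R^{n_1}_+\times\dots\times\R^{n_d}_+$ and let $\K_{++}$ be its interior. A \emph{positive tensor} is a function $T\colon\Omega\to(0,\infty)$. Its multilinear form is
\[
f_T(\bx)=\sum_{s\in\Omega}T(s)\,x_{1,s_1}\cdots x_{d,s_d},\qquad \bx=(\bx_1,\dots,\bx_d).
\]
The gradient $\nabla_if_T(\bx)\in\R^{n_i}$ with respect to $\bx_i$ does not depend on $\bx_i$. Hilbert's projective metric on $\R^n_{++}$ is
\[
\mu(\bu,\bv)=\max_{k,l}\ \ln\frac{u_kv_l}{v_ku_l}.
\]
Monotonicity and homogeneity alone give $\mu(\nabla_if_T(\bx),\nabla_if_T(\by))\le\sum_{j\ne i}\mu(\bx_j,\by_j)$, which is the estimate of \cite{GTH}.

Fixing all indices of $T$ except $s_i$ and $s_j$ gives a positive matrix $M$. We write $\Delta_{ij}(T)$ for the largest value of $\ln\big(M_{kl}M_{k'l'}/(M_{kl'}M_{k'l})\big)$ over all these matrices and all $k,k',l,l'$, and we set $\Delta_{ii}(T)=0$. The numbers $\tanh(\Delta_{ij}/4)$ are not Lipschitz constants when $d\ge3$. For instance, if $T(s)=M_{s_1s_2}N_{s_2s_3}$, then $\Delta_{13}=0$ although $\bx_3$ influences $\nabla_1f_T$.

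A \emph{box} is a set $\Gamma=\Gamma_1\times\dots\times\Gamma_d\subset\Omega$ in which each $\Gamma_i$ has one or two elements. A \emph{coupling matrix} is a symmetric nonnegative matrix with zero diagonal.

\begin{defi}\label{def:adm}
A coupling matrix $J\in\R^{d\times d}$ is \emph{admissible} for $T$ if on every box one can write $\ln T=\sum_{U\subset[d]}H_U$, where $H_U$ depends only on $(s_i)_{i\in U}$ and
\[
\sum_{U\ni i,j}\norm{H_U}_\infty\le J_{ij}\qquad\text{for all } i\ne j.
\]
\end{defi}

The decomposition may depend on the box. Terms with $|U|\le1$ are unrestricted, so admissibility is invariant under diagonal scalings of the modes. Only terms with $U\ni i,j$ contribute to a cross ratio in the modes $i,j$, and hence $\Delta_{ij}(T)\le4J_{ij}$.

Every positive tensor has an explicit admissible matrix. Given a box $\Gamma$, identify each two-element $\Gamma_i$ with $\{-1,1\}$ and expand $\ln T=\sum_Uc_U^\Gamma\prod_{i\in U}\sigma_i$ on $\Gamma$, where $c^\Gamma_U=0$ if $U$ contains a mode with $|\Gamma_i|=1$.

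\begin{lem}\label{lem:adm}
Each of the following coupling matrices is admissible for $T$.
\begin{enumerate}[(1)]
\item $J_{ij}=\max_\Gamma\sum_{U\ni i,j}|c^\Gamma_U|$.
\item $J_{ij}=\sum_{U\ni i,j}w_U$, if $T=\prod_UT_U$ with $T_U>0$ depending only on the modes in $U$. Here $w_U=\frac12\ln(\max T_U/\min T_U)$, and for $U=\{i,j\}$ one may take $w_U=\Delta_{ij}(T_U)/4$ instead.
\item $J_{ij}=\Delta_{ij}(T)/4$, if $\ln T$ is a sum of functions of at most three indices, or if the graph with edges $\{ij:\Delta_{ij}(T)>0\}$ has no clique of size four.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is immediate. For (2), subtract from $\ln T_U$ the midpoint of its range. If $U=\{i,j\}$, expand $\ln T_U$ on the box instead and note that the coefficient of $\sigma_i\sigma_j$ has modulus at most $\Delta_{ij}(T_U)/4$.

For (3), the logarithms of the cross ratios in the modes $i,j$ on $\Gamma$ are the values of the polynomials $\pm4\sum_{U\ni i,j}c_U^\Gamma\prod_{k\in U\setminus\{i,j\}}\sigma_k$. So $\Delta_{ij}(T)=0$ forces $c^\Gamma_U=0$ for all $U\ni i,j$, and either assumption gives $c_U^\Gamma=0$ for $|U|\ge4$. The polynomials are then affine, and their largest modulus is $4\sum_{U\ni i,j}|c_U^\Gamma|$. Thus the matrix in (1) equals $\Delta/4$.
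\end{proof}

The basic example is the \emph{Ising tensor}
\[
T^J(\sigma)=\exp\Big(\sum_{i<j}J_{ij}\sigma_i\sigma_j\Big),\qquad\sigma\in\{-1,1\}^d,
\]
for which $J$ is admissible. We will see that it is extremal among all tensors for which $J$ is admissible.

\subsection{Notation}
Inequalities and powers of vectors are understood entrywise, and $X\preceq Y$ means that $Y-X$ is positive semidefinite. For a function $\Phi$ on a finite product set, $\osc\Phi=\max\Phi-\min\Phi$, and $\delta_i(\Phi)$ is the largest value of $|\Phi(s)-\Phi(t)|$ over pairs $s,t$ that differ only in coordinate $i$. Clearly $\osc\Phi\le\sum_i\delta_i(\Phi)$. For $\bx\in\K_+$ with nonzero blocks, $\E_\bx$ is the expectation under the probability $T(s)\prod_ix_{i,s_i}/f_T(\bx)$. For $\bx,\by\in\K_{++}$ we put
\[
\bd(\bx,\by)=\tfrac14\big(\mu(\bx_1,\by_1),\dots,\mu(\bx_d,\by_d)\big).
\]

Let $J$ be a coupling matrix indexed by a finite set $V$, and let $h\in\R^V$. The Ising model with couplings $J$ and field $h$ is the probability on $\{-1,1\}^V$ proportional to $T^J(\sigma)\exp(\sum_ih_i\sigma_i)$. We denote its expectation by $\langle\cdot\rangle_h$ and set, for $S\subset V$,
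\[
m_i(h)=\langle\sigma_i\rangle_h,\qquad m_i^S(h)=\langle\sigma_i\mid\sigma_j=1\ \forall j\in S\rangle_h,\qquad C_{ij}=\langle\sigma_i\sigma_j\rangle_0 .
\]
Note that $m_i^S(h)$ is the limit of $m_i(h)$ as the fields on $S$ tend to $+\infty$. By the symmetry $\sigma\mapsto-\sigma$, we have $m_j^{\{i\}}(0)=C_{ij}$.

\subsection{Preliminary properties and results}
We use two classical correlation inequalities.

\begin{thm}[\cite{Gri,KS} and \cite{GHS}]\label{thm:GKS}
Let $J$ be a coupling matrix and $h\ge0$.
\begin{enumerate}[(1)]
\item \emph{(GKS)} $m_i(h)$ is nonnegative and is nondecreasing in every $h_j$ and every $J_{jk}$.
\item \emph{(GHS)} $\partial^2m_i/\partial h_j\partial h_k\le0$ for all $i,j,k$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:ising}
Let $a,h\in\R^V_+$. Put $M=\sum_ja_jm_j(h)$, $M_S=\sum_ja_jm_j^S(h)$ and $b_i=M_{\{i\}}-M$. Then $0\le b_i\le\sum_ja_j$ and
\begin{align}
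\partial M/\partial h_i&=\big(1+m_i(h)\big)\,b_i,\label{eq:deriv}\\
M_S&\le M+\textstyle\sum_{i\in S}b_i.\label{eq:subadd}
\end{align}
\end{lem}
\begin{proof}
The bounds on $b_i$ follow from GKS. Since $1+\sigma_i$ is twice the indicator of $\{\sigma_i=1\}$,
\[
\partial m_j/\partial h_i=\langle\sigma_j(1+\sigma_i)\rangle_h-m_j(1+m_i)=(1+m_i)\big(m_j^{\{i\}}-m_j\big),
\]
which gives \eqref{eq:deriv}. By GHS, the increase of $M$ caused by adding $t>0$ to all fields in $S$ is at most the sum of the increases caused by adding $t$ to each of them separately. Letting $t\to\infty$ gives \eqref{eq:subadd}.
\end{proof}

\section{Comparison principle for many-body interactions}\label{sec:comp}
Our main result compares two Gibbs distributions on the same product space. Their interactions must be bounded by $J$ and their difference by $h$. No monotonicity, symmetry or smallness is assumed.

\begin{thm}\label{thm:comp}
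Let $V$ and $\Omega_i$, $i\in V$, be finite sets, let $\Omega=\prod_i\Omega_i$, and let $(U_e)_{e\in E}$ be a finite family of subsets of $V$. Let $H_e^+,H_e^-\colon\Omega\to\R$ depend only on the coordinates in $U_e$, and let $\E^\pm$ be the expectation under the probability $\PP^\pm$ proportional to $\exp(\sum_eH_e^\pm)$. Suppose that a coupling matrix $J$ and $h\in\R_+^V$ satisfy
\begin{align}
\sum_{e:\,i,j\in U_e}\max\big\{\norm{H_e^+}_\infty,\norm{H_e^-}_\infty\big\}&\le J_{ij}\qquad\text{for all }i\ne j,\label{eq:HJ}\\
\sum_{e:\,i\in U_e}\osc\big(H_e^+-H_e^-\big)&\le4h_i\qquad\text{for all }i.\label{eq:Hh}
\end{align}
Then, for every $\Phi\colon\Omega\to\R$,
\begin{equation}\label{eq:comp}
\big|\E^+\Phi-\E^-\Phi\big|\le\sum_{i\in V}\delta_i(\Phi)\,m_i(h).
\end{equation}
\end{thm}

Equality holds for the Ising models with fields $h$ and $-h$ and $\Phi=\sum_ia_i\sigma_i$ with $a\ge0$. Hence none of the coefficients $m_i(h)$ can be lowered. Taking instead the fields $g+h$ and $g-h$, one recovers the inequality of \cite{DSS}.

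For tensors, the decomposition into terms is needed only on boxes.

\begin{cor}\label{cor:tilt}
Let $J$ be admissible for the positive tensor $T$, and let $\Phi\colon\Omega\to\R$.
\begin{enumerate}[(1)]
\item For all $\bx,\by\in\K_{++}$ we have $|\E_\bx\Phi-\E_\by\Phi|\le\sum_i\delta_i(\Phi)\,m_i(\bd(\bx,\by))$.
\item Let $S\subset[d]$ and let $\E$ be the expectation under the probability proportional to $T$. For any two values $s,t$ of the indices in $S$ we have $\big|\E[\Phi\mid s]-\E[\Phi\mid t]\big|\le\sum_i\delta_i(\Phi)\,m_i^S(0)$.
\end{enumerate}
\end{cor}

\subsection{Conditioning, covariances and the maximum principle}
We prove Theorem \ref{thm:comp} by induction on $|V|$. The first lemma extracts from the induction hypothesis a single function that separates the conditional expectations of the two systems on a block of sites. It is obtained from McShane's extension formula.

\begin{lem}\label{lem:sep}
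Assume \eqref{eq:HJ} and \eqref{eq:Hh}, and suppose that Theorem \ref{thm:comp} holds for fewer than $|V|$ sites. Let $a\in\R^V_+$, let $\delta_i(\Phi)\le a_i$ for all $i$, and let $M$ and $b_i$ be as in Lemma \ref{lem:ising}. For every nonempty $U\subset V$ there is a function $G$ on $\Omega_U=\prod_{i\in U}\Omega_i$ such that $\delta_i(G)\le b_i$ for $i\in U$ and
\[
\E^+[\Phi\mid s]-M\ \le\ G(s)\ \le\ \E^-[\Phi\mid s]\qquad\text{for all }s\in\Omega_U.
\]
\end{lem}
\begin{proof}
Fix $s,t\in\Omega_U$ and let $S=\{i\in U:s_i\ne t_i\}$. The laws of the coordinates in $V\setminus U$ under $\PP^+(\cdot\mid s)$ and $\PP^-(\cdot\mid t)$ are given by the terms $H_e^+(s,\cdot)$ and $H_e^-(t,\cdot)$. These depend only on $U_e\setminus U$ and satisfy \eqref{eq:HJ}. Moreover,
\[
\osc\big(H_e^+(s,\cdot)-H_e^-(t,\cdot)\big)\le
\begin{cases}
\osc(H_e^+-H_e^-)&\text{if }U_e\cap S=\emptyset,\\
4\max\{\norm{H_e^+}_\infty,\norm{H_e^-}_\infty\}&\text{otherwise.}
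\end{cases}
\]
Summing over the $e$ with $j\in U_e$, we see that \eqref{eq:Hh} holds on $V\setminus U$ with $h'_j=h_j+\sum_{i\in S}J_{ij}$.

The Ising model on $V\setminus U$ with field $h'$ arises from the one on $V$ with field $h$ by setting the couplings at the sites of $U\setminus S$ to zero and conditioning the spins in $S$ to be $1$. By GKS, its magnetization at $j$ is at most $m_j^S(h)$. We apply the induction hypothesis to $\Phi(t,\cdot)$ and use $|\Phi(s,\cdot)-\Phi(t,\cdot)|\le\sum_{i\in S}a_i$ to get
\[
\E^+[\Phi\mid s]-\E^-[\Phi\mid t]\le\sum_{i\in S}a_i+\sum_{j\notin U}a_jm_j^S(h)\le M_S\le M+\sum_{i\in U:\,s_i\ne t_i}b_i .
\]
The second inequality holds because $m_i^S=1$ on $S$ and $m_i^S\ge0$ on $U\setminus S$, and the third is \eqref{eq:subadd}. Consequently, the function
\[
G(s)=\min_{t\in\Omega_U}\Big\{\E^-[\Phi\mid t]+\sum_{i\in U:\,s_i\ne t_i}b_i\Big\}
\]
has all the required properties.
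\end{proof}

The second lemma shows that a bounded perturbation has a small effect on at least one of two systems that are separated in this way. The perturbation is arbitrary, which is what allows us to treat many-body terms.

\begin{lem}\label{lem:cov}
Let $\PP^\pm$ be probabilities with full support on a finite set. Let $u^+,u^-,G$ be functions with
\[
u^+-\E^+u^+\ \le\ G\ \le\ u^--\E^-u^-\qquad\text{and}\qquad\osc G\le b.
\]
Then every nonconstant function $\varphi$ with values in $[0,1]$ satisfies
\[
\min\big\{\Cov^+(\varphi,u^+),\Cov^-(\varphi,u^-)\big\}\le\tfrac14\big(b+\E^+G-\E^-G\big).
\]
\end{lem}
\begin{proof}
Let $c=\min G$ and $G_0=G-c$, so that $0\le G_0\le b$. Put
\[
p=\E^+\varphi,\qquad q=\E^-(1-\varphi),\qquad\alpha=\E^+[\varphi G_0],\qquad\beta=\E^-[(1-\varphi)(b-G_0)].
\]
Then $p,q>0$, $0\le\alpha\le pb$, $0\le\beta\le qb$ and $\alpha+\beta\le b+\E^+G-\E^-G$. The assumption on $G$ gives
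\begin{align*}
\Cov^+(\varphi,u^+)&=\E^+[\varphi(u^+-\E^+u^+)]\le\E^+[\varphi G]=\alpha+pc,\\
\Cov^-(\varphi,u^-)&=-\E^-[(1-\varphi)(u^--\E^-u^-)]\le-\E^-[(1-\varphi)G]=\beta-q(b+c).
\end{align*}
It follows that
\begin{align*}
q\Cov^+(\varphi,u^+)+p\Cov^-(\varphi,u^-)&\le q\alpha+p\beta-pqb\le\min\{q\alpha,p\beta\}\\
&\le\sqrt{pq\,\alpha\beta}\le\tfrac14(p+q)(\alpha+\beta).
\end{align*}
Dividing by $p+q$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
The statement is trivial for $V=\emptyset$. Let $N=|V|\ge1$ and assume that it holds for fewer sites. We move the two systems towards each other, one term at a time.

Set $D_e=H_e^+-H_e^-$ and $\omega_e=\osc D_e$. Let $\mathcal L$ be the set of all $\lambda=(\lambda_e^-,\lambda_e^+)_{e\in E}$ with $0\le\lambda_e^-\le\lambda_e^+\le1$. For $\lambda\in\mathcal L$, let $\E_\lambda^\pm$ be the expectations defined by the terms $H_e^-+\lambda_e^\pm D_e$. These terms are convex combinations of $H_e^-$ and $H_e^+$, so they satisfy \eqref{eq:HJ}. They satisfy \eqref{eq:Hh} with the field
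\[
h_i(\lambda)=\frac14\sum_{e:\,i\in U_e}(\lambda_e^+-\lambda_e^-)\,\omega_e\ \le\ h_i .
\]
Let $\mathcal T$ be the compact set of pairs $(a,\Phi)$ with $a\in\R^V_+$, $\sum_ia_i\le1$, $\min\Phi=0$ and $\delta_i(\Phi)\le a_i$ for all $i$. Define
\[
\varepsilon(\lambda,a,\Phi)=\E_\lambda^+\Phi-\E_\lambda^-\Phi-\sum_ia_im_i(h(\lambda)),\qquad
\tau(\lambda)=\sum_e(\lambda_e^+-\lambda_e^-)\,\omega_e .
\]
It suffices to show that $\varepsilon\le0$ on $\mathcal L\times\mathcal T$. Indeed, \eqref{eq:comp} then follows by taking $(\lambda_e^-,\lambda_e^+)=(0,1)$ for all $e$, shifting and rescaling $\pm\Phi$, and using GKS.

Suppose that the continuous function $\exp(-N\tau)\,\varepsilon$ has a positive maximum on $\mathcal L\times\mathcal T$, attained at $(\lambda,a,\Phi)$. From now on $\varepsilon>0$, $\E^\pm$, $m_i$, $M$ and $b_i$ all refer to this point and to the field $h(\lambda)$. If $\tau(\lambda)=0$, the two distributions coincide and $\varepsilon\le0$. Hence there is $e\in E$ with $\lambda_e^+>\lambda_e^-$ and $\omega_e>0$. The set $U=U_e$ is nonempty, and $\varphi=(D_e-\min D_e)/\omega_e$ is a nonconstant function on $\Omega_U$ with values in $[0,1]$.

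Let $G$ be given by Lemma \ref{lem:sep} and let $b=\sum_{i\in U}b_i$, so that $\osc G\le b\le N$. For our fixed $\lambda$, the pair $(a,\Phi)$ maximizes $\varepsilon$ over $\mathcal T$. Comparing it with the function $(G-\min G)/b$ and the weights $b_i/b$ on $U$ yields
\begin{equation}\label{eq:G}
\E^+G-\E^-G\le\sum_{i\in U}b_im_i+b\,\varepsilon .
\end{equation}
This also holds if $b=0$, because $G$ is then constant.

Put $u^\pm(s)=\E^\pm[\Phi\mid s]$ for $s\in\Omega_U$. As $\varepsilon>0$, we have $\E^+\Phi\ge M+\E^-\Phi$, and therefore
\[
u^+-\E^+\Phi\ \le\ G-\E^-\Phi\ \le\ u^--\E^-\Phi .
\]
Moreover $\Cov^\pm(\varphi,\Phi)=\Cov^\pm(\varphi,u^\pm)$, since $\varphi$ depends only on the coordinates in $U$. Lemma \ref{lem:cov} applied to $G-\E^-\Phi$, together with \eqref{eq:G} and \eqref{eq:deriv}, shows that
\begin{equation}\label{eq:key}
\kappa:=\min\big\{\Cov^+(\varphi,\Phi),\Cov^-(\varphi,\Phi)\big\}
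\le\frac14\sum_{i\in U}(1+m_i)\,b_i+\frac{b\,\varepsilon}4
\le\frac14\sum_{i\in U}\frac{\partial M}{\partial h_i}+\frac{N\varepsilon}4 .
\end{equation}

We now move the system that attains this minimum. If $\kappa=\Cov^+(\varphi,\Phi)$, replace $\lambda_e^+$ by $\lambda_e^+-t/\omega_e$. Otherwise replace $\lambda_e^-$ by $\lambda_e^-+t/\omega_e$. For small $t\ge0$ the new point lies in $\mathcal L$. In the first case $\PP^+$ is reweighted by $\exp(-t\varphi)$, and in the second $\PP^-$ is reweighted by $\exp(t\varphi)$. In both cases $\E^+\Phi-\E^-\Phi$ has derivative $-\kappa$ at $t=0$. Furthermore, $h_i(\lambda)$ has derivative $-1/4$ for $i\in U$ and is constant for $i\notin U$, while $\tau$ has derivative $-1$. By \eqref{eq:key},
\[
\frac{d}{dt}\Big|_{t=0}\exp(-N\tau)\,\varepsilon
=\exp(-N\tau)\Big(N\varepsilon-\kappa+\frac14\sum_{i\in U}\frac{\partial M}{\partial h_i}\Big)
\ge\frac34N\varepsilon\exp(-N\tau)>0 .
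\]
This contradicts the maximality of $(\lambda,a,\Phi)$.
\end{proof}

The corollary follows from a reduction to two indices per mode. This is the analogue of the reduction to $2\times2$ matrices in the proof of the Birkhoff--Hopf theorem given in \cite{EN}.

\begin{proof}[Proof of Corollary \ref{cor:tilt}]
(1) For $\bz\in\K_+$ with nonzero blocks let $X(\bz)=\E_{\bz\circ\bx}\Phi-\E_{\bz\circ\by}\Phi$, where $\circ$ is the entrywise product. As a function of one block,
\[
X=\frac{\langle\bz_i,\alpha\rangle}{\langle\bz_i,\beta\rangle}-\frac{\langle\bz_i,\alpha'\rangle}{\langle\bz_i,\beta'\rangle}
\]
for some vectors $\alpha,\alpha'$ and some positive vectors $\beta,\beta'$. Let $c$ be the current value of the second fraction. The polytope $\{\bv\ge0:\langle\bv,\beta\rangle=1,\ \langle\bv,\alpha'-c\beta'\rangle=0\}$ is compact and contains a multiple of $\bz_i$. On this polytope $X$ is affine, so it is maximal at a vertex, and a vertex has at most two nonzero entries.

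Starting from the all-ones vector and treating the blocks in turn, we find $\bz$ whose support is a box $\Gamma$ and which satisfies $X(\bz)\ge\E_\bx\Phi-\E_\by\Phi$. On $\Gamma$, the two distributions in $X(\bz)$ are given by the common terms $H_U$ of Definition \ref{def:adm} and by the one-site terms $\ln(z_{i,s_i}x_{i,s_i})$ and $\ln(z_{i,s_i}y_{i,s_i})$. The difference of the latter has oscillation at most $\mu(\bx_i,\by_i)$. Theorem \ref{thm:comp} gives the required bound on $X(\bz)$, and we conclude by exchanging $\bx$ and $\by$.

(2) Take $\bx_i=\by_i=(1,\dots,1)$ for $i\notin S$. For $i\in S$, let $\bx_i$ and $\by_i$ tend to the basis vectors with indices $s_i$ and $t_i$. The claim follows from (1), because $m_j(\bd(\bx,\by))\le m_j^S(0)$ by GKS.
\end{proof}

\section{Contraction principle for multilinear mappings}\label{sec:BH}
For $h\in\R^d$, let $\psi_i(h)$ be the value of $\artanh m_i$ at the field obtained from $h$ by setting $h_i=0$. Thus $\psi_i(h)$ is the effective field that the other sites exert on site $i$.

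\begin{thm}\label{thm:BH}
Let $J$ be admissible for the positive tensor $T$. For all $\bx,\by\in\K_{++}$ and $i\in[d]$,
\begin{equation}\label{eq:BH}
\mu\big(\nabla_if_T(\bx),\nabla_if_T(\by)\big)\ \le\ 4\,\psi_i\big(\bd(\bx,\by)\big)\ \le\ \sum_{j\ne i}C_{ij}\,\mu(\bx_j,\by_j).
\end{equation}
For $T=T^J$ and every $h\ge0$, the first inequality is an equality for some $\bx,\by$ with $\bd(\bx,\by)=h$. None of the constants $C_{ij}$ can be lowered for this tensor.
\end{thm}

When $d=2$ we have $C_{12}=\tanh J_{12}=\tanh(\Delta/4)$, and \eqref{eq:BH} is the Birkhoff--Hopf theorem. In general, \eqref{eq:BH} states that the mode-$j$ contraction ratio of $\nabla_if_T$, in the sense of \cite{GT}, is at most $C_{ij}$.

Like its linear counterpart, the theorem is not tied to the orthant. On the interior of a closed pointed cone $K$, Hilbert's metric is $\ln(R/r)$, where $R=\inf\{t:t\bv-\bu\in K\}$ and $r=\sup\{t:\bu-t\bv\in K\}$.

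\begin{cor}\label{cor:cones}
Let $K_1,\dots,K_d$ be closed pointed cones with nonempty interior in finite-dimensional spaces. Suppose that $K_i$ consists of the nonnegative combinations of a set $Y_i$. Let $f$ be a multilinear form that is positive on $Y_1\times\dots\times Y_d$, and let $J$ be admissible for every finite subtensor of the restriction of $f$ to this set. Then \eqref{eq:BH} holds for $f$ at interior points, with the Hilbert metrics of the $K_j$ for the arguments and that of the dual cone of $K_i$ for the gradients.
\end{cor}

For example, $K_i$ may be a cone of positive semidefinite matrices and $Y_i$ the set of rank-one projections.

By Lemma \ref{lem:adm}(3), Theorem \ref{thm:BH} holds with $J=\Delta/4$ when $\ln T$ is a sum of functions of at most three indices. When four or more modes interact, all admissible matrices may differ from $\Delta/4$. We do not know whether \eqref{eq:BH} remains true with $J=\Delta/4$ in that case.

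\subsection{The modulus of continuity}
\begin{lem}\label{lem:psi}
The function $\psi_i$ is odd and real analytic, and it is nondecreasing on $\R^d_+$. It satisfies $|\psi_i|\le\sum_jJ_{ij}$ and $\partial_j\psi_i(0)=C_{ij}$ for $j\ne i$. For $h\ge0$ we have $\psi_i(h)\le\sum_{j\ne i}C_{ij}h_j$, and this inequality is strict whenever its right-hand side is positive.
\end{lem}
\begin{proof}
Oddness and analyticity are clear, and monotonicity is GKS. Let $h_i=0$. Given the other spins, $\sigma_i$ has mean $\tanh(\sum_jJ_{ij}\sigma_j)$, which bounds $|\psi_i|$. For $j\ne i$,
\[
\partial_j\psi_i(h)=\frac{\langle\sigma_i\sigma_j\rangle_h-m_im_j}{1-m_i^2}
=\tfrac12\big(\langle\sigma_j\mid\sigma_i=1\rangle_h-\langle\sigma_j\mid\sigma_i=-1\rangle_h\big).
\]
This equals $C_{ij}$ at $h=0$. It is at most $C_{ij}$ for every $h$, by Corollary \ref{cor:tilt}(2) with $S=\{i\}$ and $\Phi=\sigma_j/2$.

Hence, for $h\ge0$, the derivative of $t\mapsto\psi_i(th)$ is at most $c=\sum_{j\ne i}C_{ij}h_j$, and $\psi_i(h)\le c$. If equality holds, then $\psi_i(th)=ct$ on $[0,1]$, and by analyticity on all of $\R$. Since $\psi_i$ is bounded, this forces $c=0$.
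\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BH}]
Let $\bu=\nabla_if_T(\bx)$ and $\bv=\nabla_if_T(\by)$. Fix $k\ne l$ and put $r=\ln\big(u_kv_l/(v_ku_l)\big)$. Replace both $\bx_i$ and $\by_i$ by the same vector $\bz$, which changes neither $\bu$ nor $\bv$. Corollary \ref{cor:tilt}(1), applied to the indicator of $\{s_i=k\}$, gives
\[
\frac{z_ku_k}{\langle\bz,\bu\rangle}-\frac{z_kv_k}{\langle\bz,\bv\rangle}\le\tanh\psi_i\big(\bd(\bx,\by)\big)
\]
for all $\bz>0$, and by continuity for all nonzero $\bz\ge0$. Choose $\bz$ supported on $\{k,l\}$ with $z_k/z_l=\sqrt{u_lv_l/(u_kv_k)}$. The left-hand side becomes $(1+e^{-r/2})^{-1}-(1+e^{r/2})^{-1}=\tanh(r/4)$. Maximizing over $k,l$ proves the first inequality in \eqref{eq:BH}, and the second is contained in Lemma \ref{lem:psi}.

For $h\in\R^d$ define $\bx(h)$ by $x(h)_{j,\sigma}=e^{h_j\sigma}$, $\sigma=\pm1$. Then
\begin{equation}\label{eq:isinggrad}
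\nabla_if_{T^J}\big(\bx(h)\big)\quad\text{is proportional to}\quad\big(e^{\psi_i(h)\sigma}\big)_{\sigma=\pm1}.
\end{equation}
For $h\ge0$, the points $\bx(h)$ and $\bx(-h)$ satisfy $\bd(\bx(h),\bx(-h))=h$, and their images are at distance $4\psi_i(h)$. The constants $C_{ij}$ are optimal because $\partial_j\psi_i(0)=C_{ij}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cones}]
Fix $j\ne i$ and let $R,r$ be the numbers defining the distance between $\bx_j$ and $\by_j$. If $R>r$, then $\bu=R\by_j-\bx_j$ and $\bv=\bx_j-r\by_j$ are nonzero elements of $K_j$, and
\[
(R-r)\,\by_j=\bu+\bv,\qquad(R-r)\,\bx_j=r\bu+R\bv .
\]
Expand $\bu$ and $\bv$ as positive combinations of elements of $Y_j$. This represents $\bx_j$ and $\by_j$ over one finite list, possibly with repetitions, by positive coefficient vectors at Hilbert distance $\ln(R/r)$. If $R=r$, the two points are proportional and the same is trivially true.

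Repeating an index of a tensor does not affect admissibility. We may therefore apply Theorem \ref{thm:BH} to the tensor indexed by these lists and, in mode $i$, by two arbitrary elements of $Y_i$. The supremum of the resulting logarithmic cross ratios over such pairs is the Hilbert distance in the dual cone.
\end{proof}

\section{Uniqueness of positive eigenvectors and convergence}\label{sec:PF}
We now consider the multi-homogeneous mappings defined by positive tensors. For each $i\in[d]$ fix an exponent $\alpha_i>0$, an integer $r_i\ge1$, a map $\pi_i\colon[r_i]\to[d]$, and a positive tensor $T^{(i)}$ with modes $0,1,\dots,r_i$ of sizes $n_i,n_{\pi_i(1)},\dots,n_{\pi_i(r_i)}$. Define $F\colon\K_+\to\K_+$ by
\begin{equation}\label{eq:F}
F_i(\bx)=\Big(\nabla_0f_{T^{(i)}}\big(\,\cdot\,,\bx_{\pi_i(1)},\dots,\bx_{\pi_i(r_i)}\big)\Big)^{\alpha_i}.
\end{equation}
This covers the $H$-eigenvectors, $Z$-eigenvectors and $\ell^p$-singular vectors of tensors. As in \cite{GTH}, an eigenvector is a point $\bx\in\K_+$ with nonzero blocks such that each $F_i(\bx)$ is a multiple of $\bx_i$. Eigenvectors are identified up to rescaling of the blocks. The power method iterates $F$ and normalizes each block after every step.

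Let $J^{(i)}$ be admissible for $T^{(i)}$, and let $C^{(i)}$ and $\psi^{(i)}$ be the corresponding Ising quantities. The homogeneity matrix of $F$ is $A_{ij}=\alpha_i|\pi_i^{-1}(j)|$. We replace it by the matrix $B$ and the mapping $g\colon\R^d\to\R^d$ given by
\[
B_{ij}=\alpha_i\sum_{l\in\pi_i^{-1}(j)}C^{(i)}_{0l},\qquad
g_i(h)=\alpha_i\,\psi^{(i)}_0\big(0,h_{\pi_i(1)},\dots,h_{\pi_i(r_i)}\big).
\]
Every positive entry of $A$ is strictly larger than the corresponding entry of $B$.

\begin{thm}\label{thm:PF}
The mapping $F$ has an eigenvector, and all its eigenvectors are positive. The mapping $g$ has a greatest fixed point $h^*$ in $\R_+^d$, and $h^*=0$ if and only if $\rho(B)\le1$. Furthermore:
\begin{enumerate}[(1)]
\item For all $\bx,\by\in\K_{++}$ we have $\limsup_{k\to\infty}\bd(F^k(\bx),F^k(\by))\le h^*$. In particular, any two eigenvectors satisfy $\bd(\bu,\bv)\le h^*$.
\item If $\rho(B)\le1$, then $F$ has a unique eigenvector $\bu$. The iterates $\bx^k$ of the power method converge to it from every $\bx^0\in\K_{++}$, and $\bd(\bx^k,\bu)\le B^k\,\bd(\bx^0,\bu)$.
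\item If each $T^{(i)}$ is the Ising tensor of $J^{(i)}$, then $F$ has two eigenvectors with $\bd(\bu,\bv)=h^*$.
\end{enumerate}
Consequently, $\rho(B)\le1$ is necessary and sufficient for the eigenvector to be unique for all choices of dimensions and of positive tensors with the given admissible matrices.
\end{thm}

Let $d\ge2$ and $p_1,\dots,p_d\in(1,\infty)$. A nonnegative \emph{singular vector} of $T$ is a point $\bx\in\K_+$ with $\norm{\bx_i}_{p_i}=1$ and $\nabla_if_T(\bx)=f_T(\bx)\,\bx_i^{p_i-1}$ for all $i$.

\begin{cor}\label{cor:sing}
Let $J$ be admissible for $T$. If $C\preceq\diag(p_1,\dots,p_d)$, then $T$ has exactly one nonnegative singular vector. It is positive, it maximizes $f_T$ over the product of the unit spheres, and the power method converges to it from every positive starting point. If the condition fails, then $T^J$ has at least three positive singular vectors.
\end{cor}

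As all couplings tend to infinity, $C$ tends to the all-ones matrix and the condition becomes $\sum_i1/p_i\le1$. The threshold of \cite{GTH,GTH2} is thus the zero-temperature limit of ours.

\begin{ex}
Let $d=3$ and suppose that all cross ratios of all slices of $T$ are at most $\theta$. By Lemma \ref{lem:adm}(3) we may take $J_{ij}=\frac14\ln\theta$, which gives $C_{ij}=(\theta-1)/(\theta+3)$ for $i\ne j$. For equal exponents the condition is $p\ge(3\theta+1)/(\theta+3)$. Hence the power method finds the best Euclidean rank-one approximation of $T$ whenever $\theta\le5$, in every dimension. For each $\theta>5$, uniqueness of the positive singular vector can fail.
\end{ex}

\begin{ex}
Let $T(s)=\prod_{i<d}M^{(i)}_{s_is_{i+1}}$, where each $M^{(i)}$ has projective diameter at most $\Delta$. Then $C_{ij}=\tanh(\Delta/4)^{|i-j|}$, and the row sums of $C$ are at most $e^{\Delta/2}$. So $p\ge e^{\Delta/2}$ suffices for every order $d$, whereas $\rho(A)\le1$ requires $p\ge d$. More generally, suppose that the modes are sites of a lattice $\mathbb Z^\nu$, that $T$ has arbitrary many-body factors, and that $J$ is dominated by the couplings of a translation-invariant finite-range Ising model above its critical temperature. The row sums of $C$ are then bounded by the susceptibility of that model, which is finite \cite{ABF}. Again one exponent works for all $d$.
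\end{ex}

Uniqueness turns any explicit singular vector into a sharp inequality. Below, $\KL$ denotes the relative entropy.

\begin{cor}\label{cor:holder}
Let $T$ be a positive probability on $\Omega$ with marginals $T_i$, and let $J$ be admissible for $T$. If $C\preceq\diag(p_1,\dots,p_d)$, then
\begin{equation}\label{eq:holder}
\sum_{s\in\Omega}T(s)\prod_{i=1}^d\phi_i(s_i)\le\prod_{i=1}^d\norm{\phi_i}_{L^{p_i}(T_i)},
\qquad
\sum_{i=1}^d\frac1{p_i}\KL(Q_i\,\|\,T_i)\le\KL(Q\,\|\,T)
\end{equation}
for all functions $\phi_i\ge0$ and all probabilities $Q$ on $\Omega$, with marginals $Q_i$. If the condition fails, then the first inequality fails for the normalized Ising tensor.
\end{cor}

The duality between these two inequalities is classical \cite{CC}. Their validity for weakly dependent systems was raised in \cite{CMT}, and versions of them were derived from bounds on influences in \cite{AJKPV,BCCPSV}. Corollary \ref{cor:holder} determines the optimal exponents in terms of $J$, at every temperature.

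\subsection{Convergence analysis}
\begin{proof}[Proof of Theorem \ref{thm:PF}]
If all blocks of $\bx\in\K_+$ are nonzero, then $F(\bx)\in\K_{++}$. So every eigenvector is positive, and one exists by Brouwer's theorem on a product of simplices.

Since $\mu(\bu^\alpha,\bv^\alpha)=\alpha\,\mu(\bu,\bv)$ for $\alpha>0$, Theorem \ref{thm:BH} gives
\begin{equation}\label{eq:step}
\bd\big(F(\bx),F(\by)\big)\le g\big(\bd(\bx,\by)\big)\le B\,\bd(\bx,\by).
\end{equation}
By Lemma \ref{lem:psi}, $g$ is continuous and nondecreasing on $\R^d_+$, and there $0\le g\le\bar h$ with $\bar h_i=\alpha_i\sum_lJ^{(i)}_{0l}$. Hence $g^k(\bar h)$ decreases to a fixed point $h^*$. Any $h\ge0$ with $h\le g(h)$ satisfies $h\le g^k(\bar h)$ for all $k$, and so $h\le h^*$. In particular, $h^*$ is the greatest fixed point. By \eqref{eq:step} we have $\bd(F^{k+1}(\bx),F^{k+1}(\by))\le g^k(\bar h)$, which proves (1).

Suppose that $h^*\ne0$. If $h_i^*>0$, then $(Bh^*)_i\ge g_i(h^*)>0$, and the strict inequality in Lemma \ref{lem:psi} gives $h^*_i<(Bh^*)_i$. Thus $Bh^*\ge(1+\eta)h^*$ for some $\eta>0$, and $\rho(B)>1$.

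Conversely, suppose that $\rho(B)>1$ and let $w\ge0$ be an eigenvector of $B$ for $\rho(B)$. The Jacobian of $g$ at $0$ is $B$, and $g\ge0$ on $\R_+^d$. So $g(tw)\ge tw$ for small $t>0$, and therefore $h^*\ge tw\ne0$.

Part (2) now follows from (1) and \eqref{eq:step}, because convergence of normalized vectors in Hilbert's metric implies convergence in norm.

In the case of (3), \eqref{eq:isinggrad} shows that $F(\bx(h))$ equals $\bx(g(h))$ up to rescaling of the blocks, for all $h\in\R^d$. As $g$ is odd, $\bx(h^*)$, $\bx(0)$ and $\bx(-h^*)$ are eigenvectors, and $\bd(\bx(h^*),\bx(-h^*))=h^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sing}]
The nonnegative singular vectors are the normalized eigenvectors of the mapping $F_i=(\nabla_if_T)^{1/(p_i-1)}$, which has the form \eqref{eq:F}. With $P=\diag(p_1-1,\dots,p_d-1)$ we have $B=P^{-1}(C-I)$. This is similar to the nonnegative symmetric matrix $P^{-1/2}(C-I)P^{-1/2}$, so $\rho(B)\le1$ is equivalent to $C\preceq P+I$.

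The maximum of $f_T$ over the unit spheres is attained at a nonnegative point. By the equality case of H\"older's inequality in each block, this point is a singular vector. The claims follow from Theorem \ref{thm:PF} and the three eigenvectors found in its proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:holder}]
The matrix $J$ is also admissible for $\tilde T(s)=T(s)\prod_iT_i(s_i)^{-1/p_i}$. The unit vectors $\bu_i=T_i^{1/p_i}$ satisfy $\nabla_if_{\tilde T}(\bu)=\bu_i^{p_i-1}$ and $f_{\tilde T}(\bu)=1$. By Corollary \ref{cor:sing}, $\bu$ is the maximizer, so $f_{\tilde T}(\bx)\le\prod_i\norm{\bx_i}_{p_i}$ for all $\bx$. Taking $\bx_i=\phi_i\circ\bu_i$ gives the first inequality in \eqref{eq:holder}.

For $\phi_i=(Q_i/T_i)^{1/p_i}$ its right-hand side is $1$. Jensen's inequality then gives the second, because
\[
\sum_i\frac1{p_i}\KL(Q_i\,\|\,T_i)-\KL(Q\,\|\,T)\le\ln\sum_sT(s)\prod_i\phi_i(s_i)\le0 .
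\]

Finally, take the normalized Ising tensor and $\phi_i=1+ta_i\sigma_i$ with $a\in\R^d$. Comparing the coefficients of $t^2$ in the first inequality yields $a^\top(C-I)a\le\sum_i(p_i-1)a_i^2$. So the condition is necessary.
\end{proof}

\section{Uniqueness of Gibbs measures}\label{sec:Gibbs}
Our estimates do not deteriorate with the order of the tensor, so they pass to infinite systems. Let $V$ be countable and let $\Omega_i$, $i\in V$, be finite sets. A \emph{positive continuous specification} $\gamma$ assigns to each finite $\Lambda\subset V$ and each configuration $\eta$ outside $\Lambda$ a positive probability $\gamma_\Lambda(\cdot\mid\eta)$ on $\Omega_\Lambda$. These probabilities are continuous in $\eta$ for the product topology and consistent under conditioning. A Gibbs measure is a probability having them as conditional distributions, see \cite{Geo}.

Let $J$ be a coupling matrix on $V$ with finite row sums. We call it admissible for $\gamma$ if its restriction to $\Lambda$ is admissible for every $\gamma_\Lambda(\cdot\mid\eta)$. For instance, if $\gamma$ is defined by an absolutely summable potential $(\Psi_U)$, one can take
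\begin{equation}\label{eq:pot}
J_{ij}=\sum_{U\ni i,j}\norm{\Psi_U}_\infty ,
\end{equation}
provided that the row sums are finite.

For $W\subset V\setminus\Lambda$, let $m_i^{\Lambda,W}$ be the magnetization of the Ising model on $\Lambda$ with field $h_k=\sum_{j\in W}J_{kj}$. By GKS, $m_i^{\Lambda,V\setminus\Lambda}$ decreases as $\Lambda\uparrow V$. Its limit $m_i^*$ is the spontaneous magnetization.

\begin{thm}\label{thm:Gibbs}
Let $J$ be admissible for $\gamma$. If two configurations $\eta,\xi$ on $V\setminus\Lambda$ agree outside $W$, then every $\Phi\colon\Omega_\Lambda\to\R$ satisfies
\begin{equation}\label{eq:mix}
\big|\gamma_\Lambda(\Phi\mid\eta)-\gamma_\Lambda(\Phi\mid\xi)\big|\le\sum_{i\in\Lambda}\delta_i(\Phi)\,m_i^{\Lambda,W}.
\end{equation}
If $m_i^*=0$ for all $i$, then $\gamma$ has at most one Gibbs measure.
\end{thm}

If some $m_i^*$ is positive, then the Ising model itself has two Gibbs measures. The criterion is therefore the best possible one in terms of $J$. For comparison, Dobrushin's theorem in the form given by Simon \cite{Sim} requires
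\[
\sup_i\sum_{U\ni i}(|U|-1)\,\norm{\Psi_U}_\infty<1 .
\]
With \eqref{eq:pot} this reads $\sup_i\sum_jJ_{ij}<1$, which is the mean-field sufficient condition for $m^*=0$.

\begin{ex}
Consider a positive Markov specification on the triangular lattice, with arbitrary finite state spaces and arbitrary one-, two- and three-body interactions. Suppose that the cross ratios along all edges are at most $\theta$. The lattice has no clique of size four, so by Lemma \ref{lem:adm}(3) the coupling $\frac14\ln\theta$ on each edge is admissible. The critical coupling of the triangular Ising model is $\frac14\ln3$, see \cite{Hou,CD}. Hence the Gibbs measure is unique whenever $\theta<3$, and this can fail for every $\theta>3$. From the same information, Dobrushin's condition gives uniqueness only if $6\tanh(\frac14\ln\theta)<1$, that is, for $\theta<1.96$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:Gibbs}]
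If $W$ is finite, apply Corollary \ref{cor:tilt}(2) to the tensor $\gamma_{\Lambda\cup W}(\cdot\mid\eta)$ with $S=W$. Conditioning the Ising spins in $W$ to be $1$ produces the field $\sum_{j\in W}J_{kj}$ at $k\in\Lambda$, so we obtain \eqref{eq:mix}. If $W$ is infinite, approximate $\xi$ by configurations that differ from $\eta$ on finite subsets of $W$, and use GKS and the continuity of $\gamma$.

Now let $\nu,\nu'$ be Gibbs measures and let $\Phi$ depend on finitely many coordinates. Take $W=V\setminus\Lambda$ in \eqref{eq:mix}, integrate with respect to $\nu(d\eta)\,\nu'(d\xi)$, and let $\Lambda\uparrow V$. This gives $|\nu(\Phi)-\nu'(\Phi)|\le\sum_i\delta_i(\Phi)\,m_i^*$. Hence $\nu=\nu'$ if $m^*=0$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABBD} O.~Abdelghani, R.~Bauerschmidt, T.~Bodineau and B.~Dagallier, \emph{The Ding--Song--Sun inequality for a class of even ferromagnets}, arXiv:2609.08980 (2026).
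\bibitem{ABF} M.~Aizenman, D.~J.~Barsky and R.~Fern\'andez, \emph{The phase transition in a general class of Ising-type models is sharp}, J. Stat. Phys. 47 (1987), 343--374.
\bibitem{AJKPV} N.~Anari, V.~Jain, F.~Koehler, H.~T.~Pham and T.-D.~Vuong, \emph{Entropic independence: optimal mixing of down-up random walks}, Proc. STOC 2022.
\bibitem{Bir} G.~Birkhoff, \emph{Extensions of Jentzsch's theorem}, Trans. Amer. Math. Soc. 85 (1957), 219--227.
\bibitem{BCCPSV} A.~Blanca, P.~Caputo, Z.~Chen, D.~Parisi, D.~\v{S}tefankovi\v{c} and E.~Vigoda, \emph{On mixing of Markov chains: coupling, spectral independence, and entropy factorization}, arXiv:2103.07459 (2021).
\bibitem{CMT} P.~Caputo, G.~Menz and P.~Tetali, \emph{Approximate tensorization of entropy at high temperature}, arXiv:1405.0608 (2014).
\bibitem{CC} E.~A.~Carlen and D.~Cordero-Erausquin, \emph{Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities}, Geom. Funct. Anal. 19 (2009), 373--405.
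\bibitem{CD} D.~Cimasoni and H.~Duminil-Copin, \emph{The critical temperature for the Ising model on planar doubly periodic graphs}, Electron. J. Probab. 18 (2013), no.~44.
\bibitem{DSS} J.~Ding, J.~Song and R.~Sun, \emph{A new correlation inequality for Ising models with external fields}, Probab. Theory Related Fields 186 (2023), 477--492.
\bibitem{Dob} R.~L.~Dobrushin, \emph{Prescribing a system of random variables by conditional distributions}, Theory Probab. Appl. 15 (1970), 458--486.
\bibitem{EN} S.~P.~Eveson and R.~D.~Nussbaum, \emph{An elementary proof of the Birkhoff--Hopf theorem}, Math. Proc. Cambridge Philos. Soc. 117 (1995), 31--55.
\bibitem{FT} D.~Fasino and F.~Tudisco, \emph{Ergodicity coefficients for higher-order stochastic processes}, arXiv:1907.04841 (2019).
\bibitem{FGH} S.~Friedland, S.~Gaubert and L.~Han, \emph{Perron--Frobenius theorem for nonnegative multilinear forms and extensions}, Linear Algebra Appl. 438 (2013), 738--749.
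\bibitem{GT} A.~Gautier and F.~Tudisco, \emph{The contractivity of cone-preserving multilinear mappings}, arXiv:1808.04180 (2018).
\bibitem{GTH} A.~Gautier, F.~Tudisco and M.~Hein, \emph{The Perron--Frobenius theorem for multi-homogeneous mappings}, SIAM J. Matrix Anal. Appl. 40 (2019), arXiv:1801.05034.
\bibitem{GTH2} A.~Gautier, F.~Tudisco and M.~Hein, \emph{A unifying Perron--Frobenius theorem for nonnegative tensors via multi-homogeneous maps}, SIAM J. Matrix Anal. Appl. 40 (2019), arXiv:1801.04215.
\bibitem{Geo} H.-O.~Georgii, \emph{Gibbs Measures and Phase Transitions}, 2nd ed., De Gruyter, 2011.
\bibitem{Gri} R.~B.~Griffiths, \emph{Correlations in Ising ferromagnets I, II}, J. Math. Phys. 8 (1967), 478--489.
\bibitem{GHS} R.~B.~Griffiths, C.~A.~Hurst and S.~Sherman, \emph{Concavity of magnetization of an Ising ferromagnet in a positive external field}, J. Math. Phys. 11 (1970), 790--795.
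\bibitem{Ho} F.-H.~Ho, \emph{The Ding--Song--Sun inequality via a maximum principle}, arXiv:2609.10528 (2026).
\bibitem{Hopf} E.~Hopf, \emph{An inequality for positive linear integral operators}, J. Math. Mech. 12 (1963), 683--692.
\bibitem{Hou} R.~M.~F.~Houtappel, \emph{Order-disorder in hexagonal lattices}, Physica 16 (1950), 425--455.
\bibitem{KS} D.~G.~Kelly and S.~Sherman, \emph{General Griffiths' inequalities on correlations in Ising ferromagnets}, J. Math. Phys. 9 (1968), 466--484.
\bibitem{LY} Z.~Li and K.~Yang, \emph{Spatial mixing and deterministic approximate counting of multi-spin systems beyond bounded degree graphs}, arXiv:2609.12352 (2026).
\bibitem{Sim} B.~Simon, \emph{A remark on Dobrushin's uniqueness theorem}, Comm. Math. Phys. 68 (1979), 183--185.
\end{thebibliography}
\end{document}
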